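# Truthful and Fair Allocation of Mixed Goods under Binary Valuations, for Any Number of Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Lu and Tao (2023) asked whether truthfulness is compatible with envy-freeness for mixed goods (EFM) when agents have binary valuations over divisible and indivisible goods. They proved this for two agents, and for a single divisible good. We answer the question affirmatively for all numbers of agents and goods. Our mechanism is deterministic, group-strategyproof, Pareto optimal and polynomial-time, and it satisfies EFXM, which implies both variants of EFM. We also show that if two distinct positive item values are allowed, then no deterministic truthful EFM mechanism exists, even for two agents and three goods. Finally, truthfulness and EFXM can be retained when we add divisible goods with arbitrary private values totalling at most 1 for each agent. The constant 1 is optimal.

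## 1. Introduction

### 1.1 Model

We use the model of [8]. There is a set $N$ of $n$ agents, a set $G$ of indivisible goods, and a set $D$ of homogeneous divisible goods. Put $E=G\cup D$ and $m=|E|$.

A *fractional allocation* is a nonnegative matrix $x\in\mathbb R^{N\times E}$ with $\sum_i x_{ie}\le1$ for every $e$. It is an *allocation* if $x_{ig}\in\{0,1\}$ for all $i\in N$ and $g\in G$. Row $x_i$ is agent $i$'s bundle. We write $x_i(T)=\sum_{e\in T}x_{ie}$ and $t^+=\max\{t,0\}$.

Valuations are nonnegative and additive: $v_i(x_j)=\sum_e v_i(e)x_{je}$. They are *binary* if every $v_i(e)$ is 0 or 1. A binary valuation is identified with its *approval set* $R_i=\{e:v_i(e)=1\}$.

A fractional allocation is *complete* if every good that some agent values positively is fully allocated. A *mechanism* deterministically maps reported valuations to a complete allocation. As in [8], goods that nobody values may be discarded.

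A mechanism is *truthful* if no agent can strictly gain by misreporting. It is *group-strategyproof* if no nonempty coalition can misreport so that all its members strictly gain.

Agent $i$ *envies* $j$ if $v_i(x_j)>v_i(x_i)$. Each of the following fairness notions imposes a condition whenever $i$ envies $j$.

- **EFM$_{>0}$** [2, 8]: $j$ holds no divisible good that $i$ values positively, and removing some indivisible good from $j$'s bundle eliminates the envy.
- **EFM$_{\ge0}$** [2, 8]: $j$ holds no divisible good at all, and removing some good from $j$'s bundle eliminates the envy.
- **EFXM** [11]: $j$ holds no divisible good at all, and removing any one good from $j$'s bundle eliminates the envy.

Thus EFXM implies EFM$_{\ge0}$, which implies EFM$_{>0}$.

### 1.2 Best previously known results

For binary valuations over goods of one kind, truthfulness, fairness and efficiency are compatible. For divisible goods, see Bogomolnaia and Moulin [3] and Chen et al. [4]. For indivisible goods, Halpern et al. [5] and Babaioff, Ezra and Feige [1] use maximum Nash welfare (MNW) with consistent tie-breaking. This rule is group-strategyproof [5].

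For mixed goods, Li, Liu, Lu and Tao [8] obtained truthful mechanisms in three cases:

| Setting | Guarantee |
|---|---|
| Binary valuations, two agents | EFM$_{>0}$ |
| Binary valuations, one divisible good | EFM$_{\ge0}$ |
| Binary indivisible goods and one divisible good of common value (money) | EFM$_{\ge0}$, MNW, leximin |

They proved that truthfulness and EFM$_{>0}$ are incompatible for general additive valuations, using a continuum of possible values. They also showed that, even for binary mixed goods, no truthful mechanism always returns an MNW or leximin allocation.

They left the general binary case open. It is Open Question 8 in the survey [9], and to our knowledge it has remained open even for EFM$_{>0}$ with no efficiency requirement.

Without incentive constraints, Nishimura and Sumita [11] proved that MNW allocations of binary mixed goods are EFXM. Kawase, Nishimura and Sumita [6] showed that finding an MNW allocation in this setting is NP-hard, but takes polynomial time if all divisible goods are identical.

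### 1.3 New results

**Theorem 1.** *For binary valuations and any numbers of agents, indivisible goods and divisible goods, there is a mechanism with the following properties.*

1. *It is group-strategyproof, and in particular truthful.*
2. *Its output is EFXM, hence EFM$_{\ge0}$ and EFM$_{>0}$.*
3. *Its output maximizes the sum of utilities, and so is Pareto optimal, even among fractional allocations.*
4. *Agent $i$'s utility lies between $\lfloor u_i^*\rfloor$ and $\lceil u_i^*\rceil$, where $u^*$ is the leximin utility vector when all goods are treated as divisible.*
5. *It runs in polynomial time.*

Here leximin means maximizing the smallest utility, then the second smallest, and so on. Property 4 is the analogue of the proximity theorem proved in [6] for MNW and leximin allocations of mixed goods.

The next theorem determines exactly which sets of item values permit truthfulness and EFM.

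**Theorem 2.** *Let $V\subseteq\mathbb R_{\ge0}$ be nonempty, and restrict all true and reported item values to $V$. Truthful EFM$_{>0}$ mechanisms exist for all numbers of agents and goods if and only if $V$ has at most one positive element. If $V$ has two distinct positive elements, none exists for two agents, one indivisible good and two divisible goods. The same statements hold for EFM$_{\ge0}$ and EFXM.*

Non-binary values can nevertheless be accommodated on a bounded amount of divisible goods.

**Theorem 3.** *Fix $c\ge0$. Suppose that, besides the binary goods $G\cup D$, there is a finite set $C$ of divisible goods. Each agent has arbitrary private nonnegative values on $C$, with total at most $c$.*

1. *If $c\le1$, there is a truthful, polynomial-time EFXM mechanism.*
2. *If $c>1$, there is no truthful EFM$_{>0}$ mechanism, even when $n=2$, $|G|=|C|=1$ and $D=\emptyset$.*

Theorem 3 also lets us add any amount of money to arbitrary binary mixed goods (Corollary 9). This gives a single truthful, EFXM and Pareto optimal mechanism on a domain containing all three settings in the table. The MNW and leximin guarantees of the last row cannot extend to this domain, by the negative result of [8] mentioned above.

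### 1.4 Approach

The mechanisms of [8] allocate $G$ without looking at $D$. Their natural extension would then divide $D$ so as to equalize utilities as far as possible.

That rule is manipulable. Let $g,h$ be indivisible and $d$ divisible, break ties in the order $1,2,3$, and take
$$R_1=\{g,h,d\},\qquad R_2=\{h\},\qquad R_3=\{g,d\}.$$
The agents receive $g$, $h$ and $d$, respectively. If agent 1 reports $\{h,d\}$, she receives $h$, agent 3 receives $g$, and they split $d$. Agent 1's utility rises from 1 to $3/2$.

We instead begin by treating *all* goods as indivisible, breaking ties by a linear function of the allocation of $G$ alone. We then take back the divisible goods and redivide them. The result optimizes one fixed lexicographic objective over all fractional allocations of approved goods. Hence the incentive proof can use small transfers even of indivisible goods.

Several ingredients are standard. Egalitarian division appears in [3, 4], consistent tie-breaking and exchange arguments in [1, 5], and harmonic welfare in [10]. Our final deduction of EFXM parallels the integrality argument in [11].

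## 2. The mechanism

For a profile $R=(R_i)_{i\in N}$, let $P(R)$ be the polytope of fractional allocations with $x_{ie}=0$ whenever $e\notin R_i$. Let $u_i(x)=x_i(E)$. On $P(R)$, this is agent $i$'s utility under $R_i$.

Let $H:[0,\infty)\to\mathbb R$ be the continuous function with $H(0)=0$ and slope $1/k$ on $[k-1,k]$ for each integer $k\ge1$. It is concave, strictly increasing, and affine between consecutive integers.

Independently of the reports, assign the numbers $2^0,2^1,\dots,2^{n|G|-1}$ bijectively as weights $w_{ig}$ to the pairs $(i,g)\in N\times G$. Define
$$F(x)=\sum_i H(u_i(x)),\qquad W(x)=\sum_i\sum_{g\in G}w_{ig}x_{ig},\qquad Q(x)=\sum_i u_i(x)^2.$$
None of these functions depends on the reports. Write $x^G$ for the restriction of $x$ to the columns in $G$.

> **Mechanism $\mathcal M$.** On input $R$:
>
> **Step 1.** Among the 0/1 matrices in $P(R)$, find $z$ that maximizes $F$ and, subject to that, maximizes $W$.
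>
> **Step 2.** Among the complete $x\in P(R)$ with $x^G=z^G$, output one that minimizes $Q$.

Remaining ties are broken in any deterministic way.

Since $H$ is strictly increasing, every maximizer in Step 1 is complete, so Step 2 is feasible. Since the weights are distinct powers of two, all maximizers in Step 1 have the same restriction $z^G$. The output is a complete allocation.

**Running time.** Step 1 is a maximum-weight bipartite matching problem. Give each agent $i$ slots $(i,1),\dots,(i,m)$. Join each $e\in R_i$ to $(i,k)$ by an edge of weight $K/k+w_{ie}$, where $K=m!\,2^{n|G|}$ and $w_{id}=0$ for $d\in D$.

An optimal matching uses an initial segment of each agent's slots, so it maximizes $KF+W$ over the 0/1 points of $P(R)$. At these points, $F$ is a multiple of $1/m!$ and $0\le W<2^{n|G|}$. The matching therefore solves Step 1. All weights have polynomial bit length.

Step 2 is a convex quadratic program with rational data, and such programs can be solved exactly in polynomial time [7]. This proves Theorem 1(5).

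**Efficiency.** The output is complete and lies in $P(R)$, so its total utility is $|\bigcup_iR_i|$. No fractional allocation achieves more. This proves Theorem 1(3).

## 3. The output solves a fractional optimization problem

Set
$$\Phi(x)=\bigl(F(x),\,W(x),\,-Q(x)\bigr).$$
We compare vectors lexicographically. This order is preserved by addition and by multiplication by positive scalars.

**Lemma 4.** *Let $x=\mathcal M(R)$.*

*(a) If $d\in D\cap R_i$ and $x_{jd}>0$, then $u_j(x)\le u_i(x)$.*

*(b) $\Phi(x)\ge_{\rm lex}\Phi(y)$ for every $y\in P(R)$, including those $y$ that split indivisible goods.*

*Proof.* (a) Otherwise, moving a small amount of $d$ from $j$ to $i$ decreases $Q$, contradicting Step 2.

(b) Let $z$ be the matrix found in Step 1. We first show that $F(x)\ge F(z)$. Let $\lambda_i$ be the right derivative of $H$ at $u_i(x)$. By concavity and $x^G=z^G$,
$$F(z)-F(x)\le\sum_i\lambda_i\bigl(u_i(z)-u_i(x)\bigr)=\sum_{d\in D}\sum_i\lambda_i(z_{id}-x_{id}).$$
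By (a), $x$ gives all of each approved divisible good to its approvers of smallest utility. These agents have the largest $\lambda_i$ among its approvers. Each inner sum is therefore nonpositive. Since $W(x)=W(z)$, we obtain
$$(F,W)(x)\ge_{\rm lex}(F,W)(z).\tag{1}$$

Now fix $y\in P(R)$, and consider the polytope
$$\{p\in P(R):\ \lfloor u_i(y)\rfloor\le u_i(p)\le\lceil u_i(y)\rceil\ \text{ for all }i\}.$$
It contains $y$ and is defined by integer bounds on entries, row sums and column sums. The incidence matrix of a bipartite graph is totally unimodular, so this polytope has integral vertices [13, Chapter 19].

Write $y=\sum_r\alpha_rz^r$ as a convex combination of these vertices, with every $\alpha_r>0$. Both $F$ and $W$ are affine on this polytope. By the choice of $z$,
$$(F,W)(y)=\sum_r\alpha_r\,(F,W)(z^r)\le_{\rm lex}(F,W)(z).\tag{2}$$

If (2) is strict, then (1) gives $\Phi(x)>_{\rm lex}\Phi(y)$.

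If equality holds in (2), every $z^r$ is a maximizer in Step 1. Each $z^r$ is then complete and agrees with $z$ on $G$, so the same is true of $y$. Thus $y$ is feasible in Step 2, and $Q(x)\le Q(y)$. Together with (1), this gives $\Phi(x)\ge_{\rm lex}\Phi(y)$. ∎

## 4. Group-strategyproofness

We prove Theorem 1(1). Let $R$ be the true profile, and let $R'$ agree with $R$ outside a nonempty coalition $S$. Put
$$x=\mathcal M(R),\qquad x'=\mathcal M(R'),\qquad \Delta=x'-x,$$
and abbreviate $u_i=u_i(x)$ and $u_i'=u_i(x')$.

Suppose that every member of $S$ strictly gains, that is,
$$\Delta_i(R_i)>0\qquad(i\in S).\tag{3}$$
In particular,
$$u_i'\ge x_i'(R_i)>x_i(R_i)=u_i\qquad(i\in S).\tag{4}$$

**Finding a transfer path.** Call a good $e$ *terminal* if $e\in R_i$ and $\Delta_{ie}>0$ for some $i\in S$. Form a directed graph on $E\cup(N\setminus S)$ with arcs
$$j\to e\ \text{ if }\Delta_{je}<0,\qquad e\to j\ \text{ if }\Delta_{je}>0.$$
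Let $Z\subseteq E$ and $J\subseteq N\setminus S$ be the goods and agents from which a terminal good is reachable. Terminal goods themselves belong to $Z$.

*Claim. Some $j\in J$ has $u_j'<u_j$.*

Every $e\in Z$ is approved by some agent under $R$. This is clear if $e$ is terminal. Otherwise $e$ has an outgoing arc $e\to j$, so $x'_{je}>0$ and $e\in R_j'=R_j$. Hence $x$ fully allocates every good in $Z$, and
$$\sum_{a\in N}\Delta_a(Z)\le0.\tag{5}$$

For $i\in S$, we have $\Delta_{ie}\le0$ on $R_i\setminus Z$, since these goods are not terminal. We also have $\Delta_{ie}\ge0$ on $Z\setminus R_i$, since $x_{ie}=0$ there. So (3) gives
$$\Delta_i(Z)\ge\Delta_i(R_i)>0.$$

An agent $a\notin S\cup J$ has no arc into $Z$, so $\Delta_a(Z)\ge0$.

By (5), some $j\in J$ must therefore have $\Delta_j(Z)<0$. For $e\notin Z$ we have $\Delta_{je}\le0$, since an arc $e\to j$ would put $e$ in $Z$. Thus $u_j'-u_j=\Delta_j(E)<0$, proving the claim.

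**Using the path in both profiles.** Choose such a $j$ and a simple path
$$j=j_1\to e_1\to j_2\to\cdots\to j_\ell\to e_\ell$$
to a terminal good. Choose $i\in S$ with $e_\ell\in R_i$ and $\Delta_{ie_\ell}>0$, and set $j_{\ell+1}=i$.

Let $B$ be the matrix with entries $-1$ at $(j_t,e_t)$ and $+1$ at $(j_{t+1},e_t)$ for $1\le t\le\ell$, and zero elsewhere. Its column sums are zero. Each of its nonzero entries has the sign of the corresponding entry of $\Delta$. For sufficiently small $\varepsilon>0$, the matrices
$$y=x+\varepsilon B,\qquad y'=x'-\varepsilon B$$
are therefore fractional allocations. They also respect the relevant approval sets:

- *$y\in P(R)$.* The entries that increase are $(j_{t+1},e_t)$. For $t<\ell$, this entry is positive in $x'$ and $j_{t+1}\notin S$, so $e_t\in R_{j_{t+1}}$. For $t=\ell$, we have $e_\ell\in R_i$ by the choice of $i$.
- *$y'\in P(R')$.* The entries that increase are $(j_t,e_t)$. Each is positive in $x$ and has $j_t\notin S$, so $e_t\in R'_{j_t}$.

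Lemma 4(b), applied to both profiles, gives
$$\Phi(y)+\Phi(y')\le_{\rm lex}\Phi(x)+\Phi(x').\tag{6}$$

Only the row sums of $i$ and $j$ have changed:
$$(u_i,u_i')\mapsto(u_i+\varepsilon,\,u_i'-\varepsilon),\qquad (u_j,u_j')\mapsto(u_j-\varepsilon,\,u_j'+\varepsilon).$$
By (4) and the claim, for small $\varepsilon$ each pair moves strictly closer together while keeping its sum. Concavity of $H$, linearity of $W$ and strict convexity of the square now give
$$\begin{aligned}F(y)+F(y')&\ge F(x)+F(x'),\\ W(y)+W(y')&=W(x)+W(x'),\\ Q(y)+Q(y')&<Q(x)+Q(x').\end{aligned}$$
This contradicts (6). ∎

## 5. Fairness

Throughout this section, $x=\mathcal M(R)$ and $u_i=u_i(x)$. Form a directed graph on $N$ with an arc $i\to j$ whenever $j$ holds a positive amount of a good in $R_i$.

**Lemma 5.** *If $j$ is reachable from $i$, then $u_j\le\lfloor u_i\rfloor+1$.*

*Proof.* Put $k=\lfloor u_i\rfloor+1$, and suppose that $u_j>k$. Take a simple path from $i$ to $j$. For each arc $a\to b$ on it, transfer an amount $\varepsilon$ of a good in $R_a$ held by $b$ from $b$ to $a$.

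For small $\varepsilon>0$, the result lies in $P(R)$. It raises $u_i$ by $\varepsilon$, lowers $u_j$ by $\varepsilon$, and leaves the other utilities unchanged. Since $u_i<k<u_j$, the value of $F$ increases by at least $\varepsilon/k-\varepsilon/(k+1)>0$. This contradicts Lemma 4(b). ∎

**Lemma 6.** *If $i$ envies $j$, then $j$'s bundle consists of exactly $\lfloor u_i\rfloor+1$ indivisible goods, all approved by $i$, and nothing else.*

*Proof.* Envy gives $u_i<x_j(R_i)\le u_j$. By Lemma 4(a), $j$ holds no divisible good in $R_i$. Hence $x_j(R_i)$ is an integer, and it exceeds $u_i$. There is also an arc $i\to j$, so Lemma 5 gives
$$\lfloor u_i\rfloor+1\le x_j(R_i)\le u_j\le\lfloor u_i\rfloor+1.$$
Equality holds throughout. In particular, $j$ holds nothing outside $R_i$. ∎

Removing any good from such a bundle leaves value $\lfloor u_i\rfloor\le u_i$ for agent $i$. This proves Theorem 1(2).

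For an integer $k\ge0$, define the *deficit*
$$\delta_k(y)=\sum_i(k-u_i(y))^+.$$
For $A\subseteq N$, write $R(A)=\bigcup_{i\in A}R_i$. Every $y\in P(R)$ satisfies
$$\delta_k(y)\ge\sum_{i\in A}(k-u_i(y))\ge k|A|-|R(A)|.\tag{7}$$

**Lemma 7.** *For every integer $k\ge0$, the deficit $\delta_k(x)$ is an integer, and $\delta_k(x)\le\delta_k(y)$ for all $y\in P(R)$.*

*Proof.* Let $A$ consist of the agents with utility below $k$ and all agents reachable from them. By Lemma 5, utilities in $A$ are at most $k$. Utilities outside $A$ are at least $k$.

No arc leaves $A$ and $x$ is complete, so the agents in $A$ hold all of $R(A)$. They hold nothing else. Hence $\delta_k(x)=k|A|-|R(A)|$. This is an integer, and (7) shows that it is the minimum. ∎

*Proof of Theorem 1(4).* Let $x^*$ be a leximin fractional allocation. After deleting unapproved holdings, we may assume that $x^*\in P(R)$. It is complete, and each good is held only by its approvers of smallest utility. Otherwise a small addition or transfer would improve it.

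Fix an integer $k\ge0$, and let $A$ be either $\{a:u_a^*<k\}$ or $\{a:u_a^*\le k\}$. In both cases, the agents in $A$ hold all of $R(A)$ in $x^*$. Thus $\delta_k(x^*)=k|A|-|R(A)|$. By (7) and Lemma 7,
$$\delta_k(x)\ge\sum_{a\in A}(k-u_a)\ge\delta_k(x^*)\ge\delta_k(x).$$
Equality in the first inequality forces $u_a\le k$ for $a\in A$ and $u_a\ge k$ for $a\notin A$.

The first choice of $A$, with $k=\lfloor u_i^*\rfloor$, gives $u_i\ge\lfloor u_i^*\rfloor$. The second, with $k=\lceil u_i^*\rceil$, gives $u_i\le\lceil u_i^*\rceil$. ∎

This completes the proof of Theorem 1.

## 6. Impossibility with two positive values

The following lemma refines the impossibility argument of [8] so that it needs only three valuation types. For related finite-domain impossibilities with one object and money, see Ohseto [12].

Consider two agents, one indivisible good $g$, and at least one divisible good. A valuation has *type* $\theta$ if it gives all divisible goods the same positive value, and gives $g$ exactly $\theta$ times their total value.

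**Lemma 8.** *Suppose that both agents' domains contain three fixed valuations, of types $\theta_1,\theta_2,\theta_3$, with*
$$0<\theta_1<\theta_2<\min\{1,\theta_3\}.$$
*Then no mechanism is both truthful and EFM$_{>0}$.*

*Proof.* Suppose such a mechanism exists. Scale each of the three valuations so that the divisible goods have total value 1. This affects neither envy nor incentives.

Call the recipient of $g$ the *winner*, and let $t$ be the value of her divisible goods. By completeness, the loser's bundle has value $1-t$. Let $\theta_{\rm w}$ and $\theta_{\rm l}$ be the types of the winner and the loser.

The winner cannot envy the loser, who has no indivisible good. The loser cannot envy the winner if $t>0$. Therefore
$$t\ge\frac{1-\theta_{\rm w}}2,\qquad\text{and}\qquad t>0\ \Longrightarrow\ t\le\frac{1-\theta_{\rm l}}2.\tag{8}$$

Name the agents so that agent 2 wins at the profile $(\theta_1,\theta_1)$. Her share there is at least $(1-\theta_1)/2$.

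Agent 2 also wins at $(\theta_r,\theta_3)$ for $r=1,2$. Indeed, if agent 1 won, (8) would give
$$0<\frac{1-\theta_r}2\le t\le\frac{1-\theta_3}2,$$
contrary to $\theta_r<\theta_3$. Let $t_r$ be agent 2's share at $(\theta_r,\theta_3)$.

At $(\theta_1,\theta_3)$, agent 2 could report $\theta_1$ and still win. Truthfulness thus gives $t_1\ge(1-\theta_1)/2$. By (8), we have $t_2\le(1-\theta_2)/2$; this also holds if $t_2=0$. Hence $t_2<t_1$.

At $(\theta_1,\theta_3)$, agent 1 can therefore raise her utility from $1-t_1$ to $1-t_2$ by reporting $\theta_2$. This is a contradiction. ∎

*Proof of Theorem 2.* If $V$ has at most one positive element, rescale and apply Theorem 1.

Otherwise, choose $0<a<b$ in $V$. On the goods $(g,d_1,d_2)$, the valuations
$$(a,b,b),\qquad(a,a,a),\qquad(b,a,a)$$
have types $a/(2b)$, $1/2$ and $b/(2a)$. Lemma 8 applies.

The positive result holds for EFXM and the negative one for EFM$_{>0}$, so both hold for all three fairness notions. ∎

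## 7. Additional divisible goods with arbitrary values

*Proof of Theorem 3(2).* Let the indivisible good have value 1. Let the good in $C$ have value $c$, $(1+c)/2$ or $1$. The resulting types are $1/c<2/(1+c)<1$, so Lemma 8 applies. ∎

*Proof of Theorem 3(1).* Run $\mathcal M$ on the binary goods, obtaining $x$ with utilities $u_i$. Define
$$k=\left\lfloor\min_i u_i\right\rfloor+1,\qquad q=\delta_k(x),\qquad \alpha_i=\frac{(k-u_i)^+}{q}.$$
The number $q$ is positive, and by Lemma 7 it is an integer. Hence $q\ge1$. Also, $\sum_i\alpha_i=1$.

Give agent $i$ the fraction $\alpha_i$ of every good in $C$. These fractions take polynomial time to compute and do not depend on the reports on $C$. Discarding goods in $C$ that everyone reports as worthless would not affect the argument below.

Let $s_i\le1$ be agent $i$'s total value for $C$, and set
$$f_i(t)=t+\frac{s_i}{q}(k-t)^+.$$
Since $s_i/q\le1$, this function is nondecreasing. Agent $i$'s final utility is $f_i(u_i)$.

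**Fairness.** Fix agents $i$ and $j$. If $\alpha_j=0$, then $j$'s bundle is unchanged and $i$'s utility has not decreased. The EFXM condition for this pair is preserved.

Suppose that $\alpha_j>0$, so $u_j<k$. We show that $i$ does not envy $j$.

- If $u_i\ge u_j$, then $f_i(u_i)\ge f_i(u_j)\ge x_j(R_i)+s_i\alpha_j$. The last expression is $i$'s value for $j$'s final bundle.
- If $u_i<u_j$, then $\alpha_i\ge\alpha_j$. Moreover, $u_j<k\le\lfloor u_i\rfloor+1$, so by Lemma 6, $i$ does not envy $j$ in $x$. Adding the shares of $C$ creates no envy.

**Truthfulness.** Suppose that agent $i$ alone misreports. Let $x',u',k',\alpha'$ be the resulting quantities, where $u'_j=u_j(x')$. Let $t=x_i'(R_i)$ be her true value for her new binary goods. Then $t\le u_i'$, and Theorem 1(1) gives $t\le u_i$. We must show that
$$t+s_i\alpha_i'\le f_i(u_i).\tag{9}$$
This is immediate if $\alpha_i'=0$, so assume that $u_i'<k'$.

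Deleting the goods outside $R_i$ from $i$'s bundle in $x'$ produces a point of $P(R)$. By Lemma 7,
$$a+b\ge q,\qquad\text{where }a=(k-t)^+\text{ and }b=\sum_{j\ne i}(k-u_j')^+.\tag{10}$$
There are three cases.

- *$k'<k$.* The denominator of $\alpha_i'$ is at least 1, so $s_i\alpha_i'\le k'-u_i'$. Hence $t+s_i\alpha_i'\le k'\le k-1\le u_i$, which gives (9).
- *$k'=k$.* Put $a'=k-u_i'$, so that $0<a'\le a$. By (10),
$$\alpha_i'=\frac{a'}{a'+b}\le\frac a{a+b}\le\frac aq.$$
- *$k'>k$.* Every $u_j'$ is at least $k'-1\ge k$, so $b=0$. By (10), $\alpha_i'\le1\le a/q$.

In the last two cases,
$$t+s_i\alpha_i'\le t+\frac{s_ia}{q}=f_i(t)\le f_i(u_i).$$
This proves (9). ∎

**Corollary 9.** *Suppose there are arbitrary binary indivisible and divisible goods, together with one divisible good of publicly known common value $s\ge0$. Then there is a truthful, EFXM and Pareto optimal mechanism.*

*Proof.* Cut the common good into $\lfloor s\rfloor$ divisible goods of value 1, approved by everyone, and a remainder of value less than 1. Put the remainder in $C$ and apply the mechanism of Theorem 3(1).

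Restricting the possible reports preserves truthfulness, and reassembling the pieces preserves EFXM. Every valued good goes entirely to agents who value it most. Thus the sum of utilities is maximal, and the allocation is Pareto optimal. ∎
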